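\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sing}{sing}

\begin{document}
\title[Carleson level sets and divisors of inner functions]
{Carleson level sets and divisors of inner functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicolau and Reijonen asked whether every inner function divides an inner
function having a level set on which arc length is a Carleson measure.
We show that the answer is negative. The counterexample may be an atomic
singular function or a Blaschke product, with singular set inside any
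given closed set of positive length. We also prove that every inner
function is a product of two such divisors. This confirms, with the
smallest possible number of factors, a suggestion of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

Let $g$ be a bounded analytic function in the unit disc $\D$, and let
$c>0$, $|g|\not\equiv c$. Put
$$
\Gamma(g,c)=\{z\in\D:|g(z)|=c\},\qquad
\varphi_w(z)=\frac{w-z}{1-\bar wz},
$$
and
$$
L(g,c)=\sup_{w\in\D}\length\Gamma(g\circ\varphi_w,c)
=\sup_{w\in\D}\int_{\Gamma(g,c)}\frac{1-|w|^2}{|1-\bar wz|^2}\,|dz|.
$$
This quantity is M\"obius invariant. It is finite exactly when arc length
on $\Gamma(g,c)$ is a Carleson measure. We refer to \cite{G} for this and
for the other standard facts on $H^\infty$ used below.

The contours in L.~Carleson's proof of the corona theorem \cite{Ca} serve
as a substitute for level sets with $L(g,c)<\infty$. A substitute is
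needed: P.~Jones \cite{J} constructed a bounded analytic function all of
whose level sets have infinite length. On the other hand, B.~Cohn
\cite{Co} proved that $L(\Theta,c)<\infty$ for some $c\in(0,1)$ if
$\Theta$ is a one-component inner function, that is, if one of the sets
$\{|\Theta|<\varepsilon\}$, $0<\varepsilon<1$, is connected.

One may try to improve the level sets by adding zeros. Let $\DD$ be the
class of inner functions $\Theta$ such that
$$
L(\Theta B,c)<\infty
$$
for some inner function $B$ and some $c\in(0,1)$. A.~Nicolau and
A.~Reijonen \cite[Theorem~4]{NR} proved that if the singular set
$\sing\Theta$ (the set of points of the unit circle $\T$ across which
$\Theta$ does not extend analytically) has zero length, then $\Theta$
divides a one-component function, and so $\Theta\in\DD$. At the end of
\cite{NR}, where membership in $\DD$ is called property $(A)$, they ask
whether $\DD$ contains all inner functions. They also consider it likely
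that every inner function is a finite product of elements of $\DD$. To our
knowledge, both problems have remained open.

A divisibility problem of the same type has been studied for the weak
embedding property (WEP) of P.~Gorkin, R.~Mortini, and N.~Nikolski
\cite{GMN}. An inner function has this property if it is bounded away from
zero outside every pseudo-hyperbolic $\varepsilon$-neighborhood of its
zeros. A.~Borichev \cite{B} found a singular function dividing no WEP
function; for further results see \cite{BNT,IN}. His obstruction is the
weighted area
$$
\mathcal A(\Delta)=\int_\Delta\frac{dm_2(z)}{1-|z|}
$$
of the sublevel sets $\Delta$, where $m_2$ is planar measure. It can only
grow under multiplication. For suitable periodic measures it exceeds the
mass by a logarithmic factor, so that a sum of such measures has finite
mass and sublevel sets of infinite weighted area. In
\cite[Proposition~6]{B} he adds a second observation: a multiplier which
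is small on a sublevel set has to be small on a much larger set.

In this note we answer the question of Nicolau and
Reijonen in the negative. The example in \cite[Theorem~5]{B} does not do
this: its singular set is countable, so it belongs to $\DD$. We then prove
the factorization suggested in \cite{NR}, with two factors.

\section{Main results}

We write $\rho(z,w)=|\varphi_w(z)|$ and $D(z,r)=\{w:\rho(z,w)<r\}$. The
zero set of $g$ is $Z(g)$, and $\rho(z,\varnothing)=1$. Normalized length
on $\T$ is denoted by $m$, and $|I|=m(I)$.

Our first statement is elementary. It relates the two divisibility
problems.

\begin{proposition}\label{P1}
Let $0<\|g\|_\infty\le1$ and $c,r\in(0,1)$. If $\rho(z,Z(g))<r$ for every
$z\in\Gamma(g,c)$, then $L(g,c)\le C(c,r)$.
\end{proposition}

In particular, every inner divisor of a WEP function belongs to $\DD$.

Next comes our obstruction. Like that of \cite{B}, it is inherited by
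multiples and contains a logarithmic gain.

\begin{proposition}\label{P2}
Let $S$ be a nonconstant singular inner function such that
$U=\log(1/|S|)$ satisfies
\begin{equation}
(1-|z|^2)|\nabla U(z)|\le h,\qquad z\in\D.
\label{slow}
\end{equation}
Let $g$ be analytic, $|g|\le|S|$ in $\D$, and let $0<c<|g(z_0)|$ for some
$z_0\in\D$. Then
$$
L(g,c)\ge c_0\,\frac{U(z_0)}{\log(1/c)}\,\log\frac{U(z_0)}{8h},
$$
where $c_0>0$ is an absolute constant.
\end{proposition}

This leads to the answer to the question in \cite{NR}.

\begin{theorem}\label{T3}
Let $E\subset\T$ be closed, $m(E)>0$. There is an inner function $\Theta$
with $\sing\Theta\subset E$ such that
$$
L(\Theta f,c)=\infty\quad\text{whenever}\quad f\in H^\infty,\quad
0<c<\|f\|_{L^\infty(E)}.
$$
In particular, $\Theta\notin\DD$. One can choose $\Theta$ to be a singular
function with purely atomic measure, and one can also choose it to be a
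Blaschke product.
\end{theorem}

Together with \cite[Theorem~4]{NR}, this shows that $\DD$ contains all
inner functions with singular set in a given closed set $E$ if and only if
$m(E)=0$. For $E=\T$ we get an ideal $\Theta H^\infty$ in which
$L(g,c)=\infty$ for all $g$ and all $0<c<\|g\|_\infty$. By
Proposition~\ref{P1}, the theorem also strengthens Borichev's result that
some singular function divides no WEP function. Note that it concerns the
Carleson condition only: we do not claim that the level sets have infinite
length.
\smallskip

We pass to sufficient conditions. For a (half-open) dyadic arc
$I\subset\T$ with midpoint $\xi_I$, set
\begin{gather*}
Q(I)=\{r\xi:\xi\in I,\ 1-|I|\le r\le1\},\\
T(I)=\{z\in Q(I):|z|<1-|I|/2\},\qquad \zeta_I=(1-3|I|/4)\,\xi_I .
\end{gather*}
The circle itself counts as a dyadic arc. The sets $T(I)$ partition $\D$,
and their pseudo-hyperbolic diameters are bounded away from $1$. For an
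inner function $g$ with singular measure $\sigma$, put
$$
\mu_g=\sigma+\frac12\sum_{\lambda\in Z(g)}(1-|\lambda|^2)\delta_\lambda,
\qquad d_g(I)=\frac{\mu_g(Q(I))}{|I|},
$$
counting the zeros with multiplicities. A wide gap in the set of
densities $d_g(I)$ is enough for $g$ to be in $\DD$.

\begin{proposition}\label{P4}
There is an absolute constant $K_0$ with the following property. Let
$K\ge K_0$, and let $g$ be an inner function such that
$d_g(I)\notin(3K/5,K)$ for all dyadic arcs $I$. Then there is an
interpolating Blaschke product $b$, with zeros among the points $\zeta_I$,
such that
$$
L(gb,e^{-4K/5})\le C(K).
$$
\end{proposition}

Here and below, interpolating products may be finite or constant. By
Theorem~\ref{T3}, multiplication alone cannot always open such a gap. It
can, once the function has been split in two.

\begin{theorem}\label{T5}
There are absolute constants $c\in(0,1)$ and $C$ such that every inner
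function is a product $\Theta_1\Theta_2$ of inner functions satisfying
$$
L(\Theta_1B_1,c)\le C,\qquad L(\Theta_2B_2,c)\le C
$$
for some interpolating Blaschke products $B_1,B_2$. In particular,
$\Theta_1,\Theta_2\in\DD$.
\end{theorem}

Thus the optimal number of factors is two, and $\DD$ is not closed under
multiplication.

\section{Proofs}

\begin{proof}[Proof of Proposition~\ref{P1}]
Write $\Gamma=\Gamma(g,c)$. The hypothesis is M\"obius invariant, so it is
enough to bound the length of $\Gamma$.
\medskip

(a) We first show that if $\|f\|_\infty\le1$, $f(0)=0$, and $R<1$, then
\begin{equation}
\length\bigl(\Gamma(f,c)\cap D(0,R)\bigr)\le C(c,R).
\label{local}
\end{equation}
Let $\delta=\min(c/2,(1-R)/4)$, and let $p$ be one of the three solutions
of $p^3=\delta^3$. Then $|f(p)|\le c/2$. For real $\theta$, the function
$$
F(t)=f(p+te^{i\theta})\overline{f(p+\bar te^{i\theta})}-c^2
$$
is analytic for $|t|<1-\delta$, with $|F|\le2$ and $|F(0)|\ge3c^2/4$. By
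Jensen's formula, it has at most $C(c,R)$ zeros with $|t|\le R+\delta$.
Hence every line through $p$ meets $\Gamma(f,c)\cap D(0,R)$ in at most
$C(c,R)$ points, and
$$
\int_{\Gamma(f,c)\cap D(0,R)}|d\arg(z-p)|\le\pi C(c,R).
$$
If $\ell$ is the tangent line to $\Gamma(f,c)$ at $z$, then
$$
|d\arg(z-p)|=\frac{\dist(p,\ell)}{|z-p|^2}\,|dz|.
$$
At least one of the three points $p$ has $\dist(p,\ell)\ge\delta/2$.
Summing over $p$ gives \eqref{local}.
\medskip

(b) In this part the implied constants depend on $c$ and $r$. Let
$\mathcal F$ be the family of dyadic arcs $I$ such that $T(I)$ meets
$\Gamma$. For $I\in\mathcal F$ choose $z_I\in T(I)\cap\Gamma$ and
$\lambda_I\in Z(g)\cap D(z_I,r)$. Then $1-|\lambda_I|\asymp|I|$, each zero
is chosen a bounded number of times, and $T(I)\subset D(\lambda_I,R)$ with
$R=R(r)<1$. Applying \eqref{local} to $g\circ\varphi_{\lambda_I}$, we get
$\length(\Gamma\cap T(I))\lesssim|I|$.

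If $I,J\in\mathcal F$ and $I\subset J$, then
$|1-\bar\lambda_Iz_J|\lesssim|J|$. Therefore,
$$
\sum_{I\in\mathcal F,\,I\subset J}\frac{|I|}{|J|}
\lesssim\sum_{\lambda\in Z(g)}\bigl(1-\rho(z_J,\lambda)^2\bigr)
\le2\log\frac1{|g(z_J)|}=2\log\frac1c .
$$
The maximal arcs $J\in\mathcal F$ are disjoint, so
$\length\Gamma\lesssim1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
Put $\varepsilon=U(z_0)$, $a=\log(1/c)$, and $W=\log(1/|g|)$. We may assume
that $\varepsilon>8h$. The function $V=W-U$ is superharmonic, and it is
continuous with values in $[0,\infty]$. Let
$$
u=\sup\{U(z):W(z)<a\},\qquad q=a/u .
$$
Then $\varepsilon\le u\le a$, and $1\le q\le a/\varepsilon$.
\medskip

(a) Set $X=U-u$, $Y=W-a$. We claim that
\begin{equation}
Y\ge\min(X,qX)\quad\text{in }\D.
\label{forced}
\end{equation}
This resembles the second observation from \cite{B}.

Every point where $U=u$ is a limit of points where $U>u$, and at those
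points $W\ge a$. Hence $V\ge a-u$ on $\{U=u\}$. The continuous function
$$
s=\bigl((a-u)\min(U/u,1)-V\bigr)^+
$$
vanishes on $\{U=u\}$ and is subharmonic off this set. So it is
subharmonic in $\D$. It is bounded, and its radial limits vanish almost
everywhere because $S$ is inner. Thus $s=0$, which is \eqref{forced}.

By the definition of $u$, there is a point where $Y<0$ and $-h<X\le0$.
After a M\"obius transformation, which preserves \eqref{slow}, we may
assume that
\begin{equation}
Y(0)<0,\qquad -h<X(0)\le0 .
\label{start}
\end{equation}
It remains to bound the length of $\Gamma=\Gamma(g,c)=\{Y=0\}$ from below.
\medskip

(b) Let $\omega_0,\omega_1,\dots$ be independent random points uniformly
distributed, with respect to $m_2$, in $D(0,1/2)$. Define a random walk by
$$
x_0=0,\qquad x_{k+1}=\varphi_{x_k}(\omega_k).
$$
The time it spends in a Borel set $\Delta$ is controlled by the weighted
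area:
\begin{equation}
\sum_{k\ge1}\Prob(x_k\in\Delta)\lesssim\mathcal A(\Delta).
\label{occ}
\end{equation}
To see this, fix $z\in\D$. The mean of $|f|^2$ over $D(0,1/2)$ is at least
$|f(0)|^2+|f'(0)|^2/8$ for analytic $f$. Taking
$f=\varphi_z\circ\varphi_{x_k}$, for which $|f'(0)|=1-\rho(z,x_k)^2$, we
obtain
$$
\Ex\,\rho(z,x_{k+1})^2\ge\Ex\,\rho(z,x_k)^2
+\frac9{128}\,\Prob\bigl(x_k\in D(z,1/2)\bigr).
$$
Hence $\sum_{k\ge0}\Prob(x_k\in D(z,1/2))\lesssim1-|z|$. Given $x_k$, the
density of $x_{k+1}$ at $z$ is $O((1-|z|)^{-2})$, and it vanishes unless
$x_k\in D(z,1/2)$. This proves \eqref{occ}.

By \eqref{occ}, $|x_k|\to1$ in probability. The law of $x_k$ is rotation
invariant, and $U$ has radial limit $0$ almost everywhere. Therefore,
\begin{equation}
U(x_k)\to0\quad\text{in probability}.
\label{zero}
\end{equation}
\medskip

(c) Let $\mathcal N$ be the number of indices $k\ge1$ such that
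$Y(x_k)<0\le Y(x_{k+1})$. We check that
\begin{equation}
\Ex\,\mathcal N\lesssim\length\Gamma .
\label{cross}
\end{equation}
For $v\in\mathbb C$, let $\Delta_v$ be the set of $z\in\D$ such that
$z+v\in D(z,1/2)$ and the segment $[z,z+v]$ meets $\Gamma$. By \eqref{occ}
and the bound on the transition density,
$$
\Ex\,\mathcal N\lesssim\int_{\mathbb C}\int_{\Delta_v}
\frac{dm_2(z)}{(1-|z|)^3}\,dm_2(v).
$$
Each $z\in\Delta_v$ has the form $\gamma-tv$ with $\gamma\in\Gamma$,
$0\le t\le1$. Since $D(z,1/2)$ is convex, it contains $\gamma$, so that
$1-|z|\asymp1-|\gamma|$ and $|v|\le C(1-|\gamma|)$. The Jacobian of the map
$(\gamma,t)\mapsto\gamma-tv$ is at most $|v|$. Thus
$$
\Ex\,\mathcal N\lesssim\int_\Gamma\int_{|v|\le C(1-|\gamma|)}
\frac{|v|\,dm_2(v)}{(1-|\gamma|)^3}\,|d\gamma|\lesssim\length\Gamma .
$$
\medskip

(d) Finally, we bound $\Ex\,\mathcal N$ from below. The sequence
$X_k=X(x_k)$ is a martingale, and $|X_{k+1}-X_k|\le h$ by \eqref{slow}.
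The sequence $Y_k=Y(x_k)\ge-a$ is a supermartingale. For $2h\le t<u$ let
$$
\tau(t)=\min\{k:|X_k|\ge t\}.
$$
By \eqref{start} and \eqref{zero}, $1\le\tau(t)<\infty$ almost surely.
Moreover, $t\le|X_{\tau(t)}|\le t+h$.

Fix $t$ with $2h\le t<u/4$, and write $\tau=\tau(t)$, $\tau'=\tau(4t)$.
Optional stopping and \eqref{start} give $\Ex X_\tau>-h$ and
$\Ex Y_\tau<0$. By \eqref{forced}, $Y_\tau^+\ge X_\tau^+$ and
$Y_\tau^-\le2qt$. Hence
$$
2qt\,\Prob(Y_\tau<0)\ge\Ex Y_\tau^-\ge\Ex Y_\tau^+\ge\Ex X_\tau^+
=\frac{\Ex|X_\tau|+\Ex X_\tau}2\ge\frac t4,
$$
that is, $\Prob(Y_\tau<0)\ge1/(8q)$.

Let $p$ be the conditional probability that $X_{\tau'}>0$, given the walk
up to time $\tau$. By optional stopping again,
$$
-2t\le X_\tau\le5tp-4t(1-p),
$$
so $p\ge2/9$. If $X_{\tau'}>0$, then $Y_{\tau'}>0$ by \eqref{forced}.
Therefore, with probability at least $1/(36q)$, some index $k$ with
$\tau(t)\le k<\tau(4t)$ is counted in $\mathcal N$.

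Let $n$ be the largest integer with $2h\cdot4^n<\varepsilon$. For
$t=2h\cdot4^j$, $0\le j<n$, the time intervals $[\tau(t),\tau(4t))$ are
disjoint. Consequently,
$$
\Ex\,\mathcal N\ge\frac n{36q}\ge\frac{\varepsilon}{36a}
\log_4\frac{\varepsilon}{8h},
$$
and \eqref{cross} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
(a) Let $\mathcal M$ be the metrizable space of continuous functions
$M:\D\to[0,1]$ with locally uniform convergence. For $n\ge2$, let $\OO_n$
be the set of pairs $(M,z)\in\mathcal M\times\D$ such that $L(g,c)>n$ for
every analytic $g$ and every $c$ satisfying
\begin{equation}
|g|\le M\ \text{ in }\D,\qquad \frac1n\le c\le|g(z)|-\frac1n .
\label{adm}
\end{equation}
If $\psi$ is an automorphism of $\D$, then $(M\circ\psi,z)\in\OO_n$ if and
only if $(M,\psi(z))\in\OO_n$.

The set $\OO_n$ is open. Indeed, let $(M_j,z_j)\to(M,z)$, and suppose that
$g_j,c_j$ satisfy \eqref{adm} for $(M_j,z_j)$, with $L(g_j,c_j)\le n$.
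Along a subsequence, $g_j\to g$ locally uniformly and $c_j\to c$. The
limits satisfy \eqref{adm}; in particular, $|g|\not\equiv c$. Fix
$w\in\D$. Apart from isolated critical points,
$\Gamma(g\circ\varphi_w,c)$ consists of smooth arcs. By the implicit
function theorem, any finite union of disjoint compact subarcs free of
critical points is a $C^1$ limit of subarcs of
$\Gamma(g_j\circ\varphi_w,c_j)$. So $L(g,c)\le n$, and $(M,z)\notin\OO_n$.
\medskip

(b) For all $\varepsilon,h>0$ there is a singular inner function satisfying
\eqref{slow} with $U(0)=\varepsilon$. This is well known; it follows from
the existence of singular Zygmund measures \cite{P,K}. We recall the
argument by covering maps (compare \cite{AAN}).

Let $F$ be a universal covering map of $\D$ onto the domain
$\{\Re z>0\}\setminus(\mathbb Z+i\mathbb Z)$. This domain contains no large
discs, so $(1-|z|^2)|F'(z)|$ is bounded by Bloch's theorem. The function
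$F$ has finite radial limits almost everywhere, and they lie on the
boundary of the domain. Each lattice point is a radial limit only on a set
of zero length. Hence $U_0=\Re F>0$ has radial limit $0$ almost everywhere,
and is therefore unbounded. We take
$U=\varepsilon\,(U_0\circ\varphi_w)/U_0(w)$ with $U_0(w)$ large.
\medskip

(c) Fix $n\ge2$. Take $S$ as in (b), with $U(0)=2^{-n}$, and let
$\Phi(z)=\exp(-(1+z)/(1-z))$. For $\beta\in\T$, the function
$S(\beta\Phi)$ is singular inner, and $U(\beta\Phi)$ satisfies
\eqref{slow} by the Schwarz--Pick lemma. By Harnack's inequality,
$U(\beta\Phi(0))\ge2^{-n}/3$. If $h$ is small enough,
Proposition~\ref{P2} shows that $(|S(\beta\Phi)|,0)\in\OO_n$ for all
$\beta\in\T$. Since $\OO_n$ is open, there is $R\in(0,1)$ such that the
compact set
$$
\mathcal K=\{|S(R\beta\Phi)|:\beta\in\T\}\subset\mathcal M
$$
satisfies $\mathcal K\times\{0\}\subset\OO_n$.

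We now restrict a periodic measure to $E$. With $P$ denoting the Poisson
integral, put
$$
d\sigma_N(\xi)=\mathbf 1_E(\xi)\,U(R\xi^N)\,dm(\xi),\qquad
M_N=\exp(-P[\sigma_N]).
$$
Then $\|\sigma_N\|\le2^{-n}$, and
\begin{equation}
0\le U(Rz^N)-P[\sigma_N](z)\le
\Bigl(\max_{|w|=R}U(w)\Bigr)P[\mathbf 1_{\T\setminus E}](z),\qquad z\in\D.
\label{per}
\end{equation}
Let $r_N=1-1/N$. For $\xi\in E$ set $\psi_N=\xi\varphi_{r_N}$, so that
$\psi_N(0)=r_N\xi$. From the identity
\begin{equation}
\varphi_r(z)=1-(1-r)\frac{1+z}{1-rz},\qquad 0<r<1,
\label{id}
\end{equation}
we see that $\bar\xi^N\psi_N^N\to\Phi$ locally uniformly. For almost every
$\xi\in E$ we have $P[\mathbf 1_{\T\setminus E}](r_N\xi)\to0$, and then
$P[\mathbf 1_{\T\setminus E}]\circ\psi_N\to0$ locally uniformly by
Harnack's inequality. For such $\xi$, \eqref{per} shows that the distance
from $M_N\circ\psi_N$ to $\mathcal K$ tends to zero. Hence
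$(M_N,r_N\xi)\in\OO_n$ for all large $N$.

It follows that there are $N=N(n)\ge n$ and a compact set $E_n\subset E$
such that
$$
m(E\setminus E_n)\le2^{-n},\qquad (M_N,r_N\xi)\in\OO_n,\quad\xi\in E_n .
$$
\medskip

(d) The measure $\sigma_N$ is a weak-star limit of finite sums of point
masses on $E$ with the same total mass. Since $E_n$ is compact and $\OO_n$
is open, the singular function $\Theta_n$ of one of these sums satisfies
\begin{equation}
\Theta_n(0)>\exp(-2^{1-n}),\qquad
(|\Theta_n|,r_{N(n)}\xi)\in\OO_n,\quad\xi\in E_n .
\label{block}
\end{equation}
By \eqref{id}, the singular function of a mass $\alpha$ at $\zeta\in\T$ is
the locally uniform limit of $\varphi_{1-\alpha/k}(\bar\zeta z)^k$ as
$k\to\infty$. So we can also satisfy \eqref{block} with a finite Blaschke
product $\Theta_n$ whose zeros lie within distance $1/n$ of $E$. With
either choice, $\Theta=\prod_{n\ge2}\Theta_n$ is an inner function of the
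required type, and $\sing\Theta\subset E$.

Let $f$ and $c$ be as in the statement. After scaling we may assume that
$\|f\|_\infty=1$. Put $g=\Theta f$, so that $|g|\le|\Theta_n|$ for all $n$.
Almost every point of $E$ lies in all but finitely many $E_n$. Choose such
a point $\xi$ at which the radial limit of $|g|$ exceeds $c$. For large
$n$, \eqref{adm} holds with $M=|\Theta_n|$ and $z=r_{N(n)}\xi$. By
\eqref{block}, $L(g,c)>n$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P4}]
For a measure $\mu$ on $\overline\D$ put
$$
P[\mu](z)=\int\frac{1-|z|^2}{|1-\bar\lambda z|^2}\,d\mu(\lambda).
$$
Since $1-x^2\le2\log(1/x)\le(1-x^2)/x^2$ for $0<x<1$, every inner function
$g$ satisfies
\begin{equation}
P[\mu_g](z)\le\log\frac1{|g(z)|}\le\frac{P[\mu_g](z)}{\rho(z,Z(g))^2},
\qquad z\in\D\setminus Z(g).
\label{two}
\end{equation}
\medskip

(a) We claim that there are absolute constants $r<1$ and $\kappa>0$ with
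the following property. If $g$ is any inner function, $W=\log(1/|g|)$,
$z\in T(I)$, and
\begin{equation}
\rho(z,Z(g))\ge r,\qquad
\int_{D(z,1/2)}|\nabla W|^2\,dm_2\le\kappa W(z)^2,
\label{flat}
\end{equation}
then $|d_g(I)-W(z)|\le W(z)/10$. This is a scale invariant variant of an
idea of C.~Bishop \cite{Bi}.

Suppose that the claim fails for $g_j,W_j,z_j,I_j$, with $r=1-1/j$ and
$\kappa=1/j$. Then $g_j$ is not constant, and $W_j(z_j)>0$. The functions
$(W_j\circ\varphi_{z_j})/W_j(z_j)$ are positive and harmonic in
$D(0,1-1/j)$, and equal $1$ at the origin. Their Dirichlet integrals over
$D(0,1/2)$ tend to $0$. So they tend to $1$ locally uniformly in $\D$. Put
$$
\nu_j=\mu_{g_j\circ\varphi_{z_j}}/W_j(z_j).
$$
By \eqref{two}, $\|\nu_j\|\le1$ and $P[\nu_j]\to1$ pointwise. Every
weak-star limit of $(\nu_j)$ is supported on $\T$ and has Poisson integral
$1$. Thus $\nu_j\to m$.

The change of variables formula
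$$
\int\chi\,d\mu_g=\int(\chi\circ\varphi_z)\,|\varphi_z'|\,
d\mu_{g\circ\varphi_z}
$$
holds separately for the zeros and for the singular measure. It also holds
with $m$ in place of both measures. Fix $\theta\in(0,1)$. Choose functions
$0\le\chi_j^-\le\mathbf 1_{Q(I_j)}\le\chi_j^+\le1$ on $\overline\D$ which
have Lipschitz constant at most $1/(\theta|I_j|)$, vanish at distance more
than $|I_j|$ from $Q(I_j)$, and satisfy
$\int(\chi_j^+-\chi_j^-)\,dm\lesssim\theta|I_j|$. Let
$$
F_j^\pm=(\chi_j^\pm\circ\varphi_{z_j})\,|\varphi_{z_j}'|/|I_j| .
$$
Since $1-\bar z\varphi_z(\lambda)=(1-|z|^2)/(1-\bar z\lambda)$, we have
$|1-\bar z_j\zeta|\gtrsim1$ for $\zeta$ in the support of $F_j^\pm$, and
there $|\varphi_{z_j}'|+|\varphi_{z_j}''|\lesssim|I_j|$. Hence the
functions $F_j^\pm$ are uniformly bounded and uniformly Lipschitz on
$\overline\D$, and $\int F_j^\pm\,d(\nu_j-m)\to0$. But
$$
\int F_j^-\,d\nu_j\le\frac{d_{g_j}(I_j)}{W_j(z_j)}\le\int F_j^+\,d\nu_j,
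\qquad\int F_j^\pm\,dm=1+O(\theta).
$$
For small $\theta$ and large $j$ this is a contradiction, which proves the
claim.

Increasing $r$, we may assume that $r\ge3/4$ and that $r$ exceeds the
pseudo-hyperbolic diameter of every $T(I)$.
\medskip

(b) Now let $g$ be as in the proposition. Let $\mathcal C$ be the family of
dyadic arcs $I$ for which there is $z_I\in T(I)$ with
$$
\rho(z_I,Z(g))\ge r,\qquad 7K/10\le W(z_I)\le4K/5 .
$$
We show that
\begin{equation}
\sum_{I\in\mathcal C}\bigl(1-\rho(z,\zeta_I)^2\bigr)\le C_1,\qquad z\in\D,
\label{carl}
\end{equation}
where $C_1$ is absolute; in particular, it does not depend on $K$.

For $I\in\mathcal C$, the inequality $|d_g(I)-W(z_I)|\le W(z_I)/10$ would
put $d_g(I)$ in $(3K/5,K)$. So the second condition in \eqref{flat} fails
at $z_I$. Consider the subharmonic function $s=|g|^{1/K}$. In $D(z_I,1/2)$
we have $\Delta s=s|\nabla W|^2/K^2$, and $W\le5W(z_I)\le4K$ by Harnack's
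inequality in $D(z_I,3/4)$. Therefore,
$$
\int_{D(z_I,1/2)}\Delta s\ge e^{-4}(7/10)^2\kappa .
$$
On the other hand, $0\le s\le1$, and the Riesz decomposition gives
$$
\int_\D\log\frac1{\rho(z,\cdot)}\,\Delta s\le2\pi,\qquad z\in\D .
$$
The discs $D(z_I,1/2)$ have bounded overlap, and in each of them
$\log(1/\rho(z,\cdot))\gtrsim1-\rho(z,\zeta_I)^2$. This proves
\eqref{carl}.
\medskip

(c) The points $\zeta_I$, $I\in\mathcal C$, are separated. By \eqref{carl},
they are the zeros of an interpolating Blaschke product $b$. Put
$K_0=10C_1$.

Suppose that $z\in\Gamma(gb,e^{-4K/5})$ and $\rho(z,Z(gb))\ge r$. By
\eqref{two} and \eqref{carl}, $\log(1/|b(z)|)\le C_1\le K/10$, so that
$7K/10\le W(z)\le4K/5$. Then the arc $I$ with $z\in T(I)$ belongs to
$\mathcal C$, and $\rho(z,\zeta_I)<r$, a contradiction. Thus
$\rho(z,Z(gb))<r$ on $\Gamma(gb,e^{-4K/5})$, and Proposition~\ref{P1}
applies.
\end{proof}

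\begin{proof}[Proof of Theorem~\ref{T5}]
Let $\Theta$ be inner. Fix an integer $K\ge\max(K_0,45)$, and write
$\mu=\mu_\Theta$, $d=d_\Theta$. The statement is M\"obius invariant, so we
may assume that $|\Theta(0)|\ge e^{-1/10}$. Then $d(\T)\le1/10$ by
\eqref{two}. Also by \eqref{two}, $d(I)\lesssim\log(1/|\Theta(z)|)$ for
$z\in T(I)$. Hence $d(I)\to0$ as $I$ shrinks to $\xi$, for almost every
$\xi\in\T$.
\medskip

(a) We use a standard stopping time construction; compare \cite{GN,IN}.
Call $\T$ \emph{light}. The successors of a light arc are its maximal
dyadic subarcs with $d>1$, and we call them \emph{heavy}. The successors of
a heavy arc are its maximal dyadic subarcs with $d\le1/10$, and we call
them light.

The successors of a heavy arc cover it up to a null set. The successors of
a light arc $J$ have total length at most $\mu(Q(J))\le|J|/10$. Hence, for
every dyadic arc $I$,
\begin{equation}
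\sum_{H\subset I,\ H\text{ heavy}}|H|\le\frac{10}9|I| .
\label{pack}
\end{equation}

For a dyadic arc $I\ne\T$, let $\hat I$ be the smallest light or heavy arc
strictly containing $I$. Denote the two halves of a heavy arc $H$ by $H^1$
and $H^2$. We give $I$ the \emph{color} $i\in\{1,2\}$ if $\hat I=H$ is
heavy and $I\subset H^i$. The remaining arcs have no color. They satisfy
$d(I)\le2$, because if $\hat I$ is light, then the dyadic parent of $I$ has
density at most $1$.
\medskip

(b) The sets
$$
R_i=\bigcup_{H\text{ heavy}}\Bigl(Q(H^i)\setminus
\bigcup_{J\text{ light},\ \hat J=H}Q(J)\Bigr),\qquad i=1,2,
$$
are disjoint. Define the factorization $\Theta=\Theta_1\Theta_2$ by
$\mu_{\Theta_1}=\mu|_{R_1}$. Then $\mu_{\Theta_i}(R_j)=0$ for $j\ne i$. We
have
\begin{equation}
d_{\Theta_i}(I)\le2\quad\text{unless $I$ has color $i$}.
\label{small}
\end{equation}
This is clear if $I$ has no color. If $I$ has color $j\ne i$, then
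$Q(I)\setminus R_j$ is covered by the boxes $Q(J)$, where $J$ runs over the
successors of $\hat I$ contained in $I$. These arcs are light and disjoint,
so $d_{\Theta_i}(I)\le1/10$.
\medskip

(c) For each light arc $J$ of color $i$, divide $J$ into $2K$ equal parts,
and take the points $\sqrt{1-|J|}\,\xi$, where $\xi$ runs over their
midpoints. These points lie in $T(J)$. By \eqref{pack}, they are the zeros
of a Blaschke product $b_i$, and
$$
d_{b_i}(I)=\frac K{|I|}\sum_{J\subset I,\ J\text{ light of color }i}|J| .
$$
The light arcs $J$ of color $i$ with $\hat J=H$ fill only half of $H$.
Hence, by \eqref{pack}, the arcs $J$ with $\hat J\subset I$ contribute at
most $5K/9$ to $d_{b_i}(I)$. If some $J$ in the sum has
$\hat J\supsetneq I$, then $\hat I=\hat J$ and $I$ has color $i$.
Conversely, if $I$ has color $i$, then such arcs $J$ tile $I$ up to a null
set, and they contribute exactly $K$.

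Together with \eqref{small}, this gives
$$
d_{\Theta_ib_i}(I)\ge K\ \text{ if $I$ has color $i$},\qquad
d_{\Theta_ib_i}(I)\le\frac{5K}9+2\le\frac{3K}5\ \text{ otherwise}.
$$
Proposition~\ref{P4} now provides an interpolating Blaschke product
$b_i^*$ such that $B_i=b_ib_i^*$ satisfies
$$
L(\Theta_iB_i,e^{-4K/5})\le C(K).
$$

It remains to see that $B_i$ is interpolating. Since $d_{b_i}\le2K$ and
$b_i^*$ is interpolating, $\mu_{B_i}$ is a Carleson measure. The zeros of
$B_i$ lie on the circles of radii $\sqrt{1-2^{-k}}$, $k\ge1$, and
$1-\frac342^{-k}$, $k\ge0$. These circles are uniformly separated in the
metric $\rho$, and so are the zeros on each of them. Carleson's
interpolation theorem completes the proof.
\end{proof}

\end{document}
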